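\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Weak}{\text{\rm Weak-}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\title[Integer points without interpolation]{An elementary proof of the
$L^{p}$ and Weak-$L^{p}$ estimates for integer points in translated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the estimates of Brandolini, Colzani, Gigante and Travaglini for the
discrepancy of translated convex domains from Parseval's identity and
Chebyshev's inequality. The pointwise bound of Hlawka and Herz, an ingredient
of the original proof, becomes a consequence.
\end{abstract}

\maketitle

This note concerns the number of integer points in $R\Omega-x$, where
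$\Omega\subset\R^{d}$, $d\geqslant2$, is a bounded set of positive measure,
$R>0$, and $x$ ranges over the torus $\T^{d}$. Subtracting the volume, one
obtains the discrepancy
\[
\D_{R}(x)=\sum_{k\in\Z^{d}}\chi_{R\Omega}(x+k)-R^{d}|\Omega|.
\]
This function is bounded, it has mean zero, and its other Fourier coefficients
are
\[
\widehat{\D_{R}}(n)=\int_{\R^{d}}\chi_{R\Omega}(y)e^{-2\pi in\cdot y}\,dy
=R^{d}\widehat{\chi_{\Omega}}(Rn),\qquad n\neq0.
\]

We are mainly interested in convex sets which satisfy
\begin{equation}\label{decay}
|\widehat{\chi_{\Omega}}(\xi)|\leqslant C|\xi|^{-(d+1)/2},
\end{equation}
for instance those with smooth boundary and positive Gaussian curvature. For
these last sets the mean square estimate of Kendall \cite{K} and the pointwise
estimate of Hlawka \cite{Hl} and Herz \cite{H2} read
\[
\|\D_{R}\|_{L^{2}(\T^{d})}\leqslant CR^{(d-1)/2},\qquad
\sup_{x\in\T^{d}}|\D_{R}(x)|\leqslant CR^{d(d-1)/(d+1)}.
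\]
In the plane, Huxley \cite{Hu2} found that the fourth power mean is almost as
small as the second:
\[
\|\D_{R}\|_{L^{4}(\T^{2})}\leqslant CR^{1/2}\log^{1/4}(R).
\]
Brandolini, Colzani, Gigante and Travaglini \cite[Corollary 3]{BCGT} then
treated all dimensions and all exponents, with a transition at
\[
r=\frac{2d}{d-1}.
\]
Their result is Theorem \ref{main} below. Its proof in \cite{BCGT} relies on
the Hausdorff--Young inequality, on its version for Lorentz spaces, and on the
Hlawka--Herz bound. These rest, respectively, on the Riesz--Thorin theorem, on
the general Marcinkiewicz theorem, and on smoothing and Poisson summation. Wu
\cite{W} later gave a direct proof for $d=2$ and $p=4$, by smoothing the
discrepancy and estimating the Fourier coefficients of its square. See also
\cite{BCGGT} for bodies with flat points, and \cite{BT,Sc} for surveys.

Here we use none of these tools. One cut in the Fourier series bounds the
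measure of the set where $|\D_{R}|$ is large. By convexity, a large value at a
single point would persist on a ball after a small change of $R$, and the
first bound leaves no room for such a ball. This gives the Hlawka--Herz
estimate, and Theorem \ref{main} follows by one integration. That proof ends
with Theorem \ref{main} and quotes no other result on integer points. In the
rest of the note we treat the two companion theorems of \cite{BCGT}, on
arbitrary sets and on sharpness, and we remove a $\log\log$ factor from the
second.

Our notation for the weak quasi norm on a measure space $(\mathbb{X},\mu)$ is
\[
\|f\|_{\Weak L^{p}(\mathbb{X})}=\sup_{t>0}\,t\,\mu\{|f|>t\}^{1/p},
\]
with Lebesgue measure on $\T^{d}$ and counting measure on $\Z^{d}$. The
constants $C$ and $c$ are positive, and they may depend on $\Omega$ and $p$
but never on $R$. We also write
\[
F_{R}=R^{-(d-1)/2}\D_{R}.
\]

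The device in the first lemma, a cut which depends on the level $t$, goes back
to Marcinkiewicz. We use it in the form it takes in Chemin and Xu's proof of
the Sobolev embedding \cite{CX}.

\begin{lemma}\label{tail}
If \eqref{decay} holds, then for all $R>0$ and $t>0$,
\[
|\{|F_{R}|>t\}|\leqslant Ct^{-r},\qquad\text{that is,}\qquad
|\{|\D_{R}|>t\}|\leqslant CR^{d}t^{-r}.
\]
\end{lemma}

\begin{proof}
Since $|\widehat{F_{R}}(n)|\leqslant C|n|^{-(d+1)/2}$, there is a constant $B$
such that, for every real $N>0$,
\[
\sum_{0<|n|\leqslant N}|\widehat{F_{R}}(n)|\leqslant BN^{(d-1)/2},\qquad
\sum_{|n|>N}|\widehat{F_{R}}(n)|^{2}\leqslant BN^{-1}.
\]
Define $N$ by $BN^{(d-1)/2}=t/2$. The frequencies $|n|\leqslant N$ contribute
at most $t/2$ to $|F_{R}|$. Hence, where $|F_{R}|>t$, the rest of the series
exceeds $t/2$ in modulus. By Chebyshev and Parseval, this happens on a set of
measure at most
\[
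4t^{-2}BN^{-1}=Ct^{-2-2/(d-1)}=Ct^{-r}.\qedhere
\]
\end{proof}

The key observation is that, for convex sets, Lemma \ref{tail} already contains
the pointwise bound, with no logarithmic loss. The inclusions used below are
those behind Hlawka's smoothing, and passing from a mean to a maximum by
monotonicity is familiar from Huxley's work on averages over $R$ (see
\cite{Hu1}). We have not seen the present deduction in print.

\begin{lemma}\label{sup}
If $\Omega$ is convex and \eqref{decay} holds, then for all $R>2$ and
$x\in\T^{d}$,
\[
|\D_{R}(x)|\leqslant C\Lambda,\qquad\text{where }\Lambda=R^{d(d-1)/(d+1)}.
\]
\end{lemma}

\begin{proof}
A translation of $\Omega$ only translates $\D_{R}$, so we may assume that
$\Omega$ contains a ball $\{|y|<\rho\}$ with $0<\rho<1/2$. Put
$\delta=R^{-(d-1)/(d+1)}<1$, and note that
\[
\Lambda=R^{d-1}\delta=\delta^{-d},\qquad\Lambda^{r-1}=R^{d}.
\]
If $|y|<\rho\delta$, then $\pm y\in\delta\Omega$, and convexity gives
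$(R-\delta)\Omega-y\subseteq R\Omega\subseteq(R+\delta)\Omega-y$. The volumes
of these sets differ by at most $CR^{d-1}\delta=C\Lambda$. Counting the points
of $x+\Z^{d}$ in each of them, we get
\begin{equation}\label{sandwich}
\D_{R-\delta}(x+y)-C\Lambda\leqslant\D_{R}(x)\leqslant
\D_{R+\delta}(x+y)+C\Lambda.
\end{equation}
By Lemma \ref{tail}, the two sets $\{|\D_{R\pm\delta}|>K\Lambda\}$ have measure
at most $CR^{d}(K\Lambda)^{-r}=CK^{-r}\delta^{d}$. If $K$ is a large enough
constant, they cannot cover the ball of centre $x$ and radius $\rho\delta$.
Choose $x+y$ in this ball and outside both sets. Then \eqref{sandwich} gives
$|\D_{R}(x)|\leqslant(K+C)\Lambda$.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex domain satisfying \eqref{decay}, let $R>2$,
and let $r=2d/(d-1)$.

\textbf{(1)} For $0<p<r$,
\[
\|\D_{R}\|_{L^{p}(\T^{d})}\leqslant CR^{(d-1)/2}.
\]

\textbf{(2)} For $0<p\leqslant r$,
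\[
\|\D_{R}\|_{\Weak L^{p}(\T^{d})}\leqslant CR^{(d-1)/2}.
\]

\textbf{(3)} For $p=r$,
\[
\|\D_{R}\|_{L^{p}(\T^{d})}\leqslant CR^{(d-1)/2}\log^{(d-1)/(2d)}(R).
\]

\textbf{(4)} For $r<p\leqslant+\infty$,
\[
\|\D_{R}\|_{L^{p}(\T^{d})}\leqslant CR^{\frac{d(d-1)}{d+1}\left(1-\frac1p\right)}.
\]
\end{theorem}

\begin{proof}
Since $\T^{d}$ has measure one, (2) follows from Lemma \ref{tail}. The case
$p=+\infty$ is Lemma \ref{sup}. As $R^{(d-1)/2}=\Lambda^{1-1/r}$, that lemma
also says that $|F_{R}|\leqslant C\Lambda^{1/r}$, with $C\geqslant1$. Hence
\[
\int_{\T^{d}}|F_{R}|^{p}=\int_{0}^{+\infty}pt^{p-1}|\{|F_{R}|>t\}|\,dt
\leqslant1+C\int_{1}^{C\Lambda^{1/r}}t^{p-r-1}\,dt.
\]
The right hand side is $O(1)$ if $p<r$, $O(\log R)$ if $p=r$, and
$O(\Lambda^{p/r-1})$ if $p>r$. Take the $p$-th root and multiply by
$R^{(d-1)/2}=\Lambda^{1-1/r}$.
\end{proof}

This completes the proof of the main result. Huxley's inequality is the case
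$d=2$ of (3); for the validity of \eqref{decay} for his ovals, see
\cite[Theorem 6]{BCGT}.

\bigskip

Without convexity or decay, \cite[Theorem 2]{BCGT} compares the discrepancy
with the sequence of its Fourier coefficients. The cut in Lemma \ref{tail}
proves this as well, once the frequencies are ordered by the size of the
coefficients. Part (1) below is an instance of the Hausdorff--Young inequality.
To avoid quoting it, we use the tensor power trick, as in Tao \cite{Ta}.

\begin{theorem}\label{general}
Let $\Omega$ be a bounded measurable set, let $R>0$, let
$a=\{R^{d}\widehat{\chi_{\Omega}}(Rn)\}_{n\neq0}$, and let $1/p+1/q=1$.

\textbf{(1)} For $2\leqslant p<+\infty$,\quad
$\|\D_{R}\|_{L^{p}(\T^{d})}\leqslant\|a\|_{L^{q}(\Z^{d})}$.

\textbf{(2)} For $2<p<+\infty$,\quad
$\|\D_{R}\|_{\Weak L^{p}(\T^{d})}\leqslant C\|a\|_{\Weak L^{q}(\Z^{d})}$.

\textbf{(3)} For $2<p<+\infty$,\quad
$\|\D_{R}\|_{L^{p}(\T^{d})}\leqslant
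C\log^{1/p}(2+R)\,\|a\|_{\Weak L^{q}(\Z^{d})}$.

\textbf{(4)} For $1\leqslant p\leqslant+\infty$,\quad
$\|\D_{R}\|_{L^{p}(\T^{d})}\geqslant\sup_{n\neq0}|a_{n}|$.
\end{theorem}

\begin{proof}
Part (4) is immediate from the definition of the Fourier coefficients, and (1)
with $p=2$ is Parseval's identity. From now on, $2<p<+\infty$.

(2) Let $f$ be an $L^{2}$ function on a torus of any dimension, with
$\|\widehat{f}\|_{\Weak L^{q}}\leqslant1$. Its $k$-th largest coefficient has
modulus at most $k^{-1/q}$, and for every real $N>0$,
\[
\sum_{1\leqslant k\leqslant N}k^{-1/q}\leqslant pN^{1/p},\qquad
\sum_{k>N}k^{-2/q}\leqslant C_{p}N^{2/p-1}.
\]
Cutting the series where $pN^{1/p}=t/2$, we obtain as in Lemma \ref{tail}
\begin{equation}\label{weak}
|\{|f|>t\}|\leqslant4t^{-2}C_{p}N^{2/p-1}=C_{p}'t^{-p},
\end{equation}
where $C_{p}'$ depends only on $p$. By homogeneity this proves (2).

(3) The values of $\D_{R}$ differ by integers, so at most one of them lies in
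$(-1/2,1/2)$. Moreover $|\D_{R}|\leqslant C(1+R)^{d}$. Thus the nonzero values
of $|\D_{R}|$ meet at most $C\log(2+R)$ of the intervals $(2^{j},2^{j+1}]$,
$j\in\Z$. Each interval contributes at most
$2^{p}\|\D_{R}\|_{\Weak L^{p}}^{p}$ to $\int|\D_{R}|^{p}$, and (3) follows
from (2).

(1) Let $g$ be a trigonometric polynomial with $\|\widehat{g}\|_{L^{q}}=1$, and
let $M=\max\{1,\sup|g|\}$. The function $f=g(x_{1})\cdots g(x_{m})$ on
$\T^{dm}$ satisfies $|f|\leqslant M^{m}$ and
$\|\widehat{f}\|_{\Weak L^{q}}\leqslant\|\widehat{f}\|_{L^{q}}=1$. Integrating
\eqref{weak},
\[
\|g\|_{L^{p}}^{pm}=\int_{\T^{dm}}|f|^{p}\leqslant1+pC_{p}'\,m\log M.
\]
Letting $m\to+\infty$ shows that $\|g\|_{L^{p}}\leqslant1$. Hence the partial
sums of the Fourier series of $\D_{R}$ have $L^{p}$ norm at most
$\|a\|_{L^{q}}$. A subsequence converges to $\D_{R}$ almost everywhere, and
Fatou's lemma gives (1).
\end{proof}

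\bigskip

We turn to the sharpness of Theorem \ref{main}(1). As in \cite{BCGT}, this
requires two classical facts, which played no role so far. For a smooth convex
body with positive Gaussian curvature and for $\xi\neq0$, set
$h(\xi)=\max_{y\in\Omega}\xi\cdot y$. Let $\kappa(\xi)$ be the Gaussian
curvature, raised to the power $-1/2$, at the boundary point where this maximum
is attained. The function $\kappa$ is positive, continuous, and homogeneous of
degree zero.

\begin{theorem}\label{classical}
Let $\Omega$ be a convex body whose boundary is smooth and has positive
Gaussian curvature at every point.

\textbf{(1)} Uniformly for $|\xi|\geqslant1$,
\[
\widehat{\chi_{\Omega}}(\xi)=\frac{i}{2\pi|\xi|^{\frac{d+1}{2}}}
\left[\kappa(\xi)e^{-2\pi i\left(h(\xi)-\frac{d-1}{8}\right)}
-\kappa(-\xi)e^{2\pi i\left(h(-\xi)-\frac{d-1}{8}\right)}\right]
+O\left(|\xi|^{-\frac{d+3}{2}}\right).
\]

\textbf{(2)} The function $\kappa$ is even if and only if $\Omega$ has a centre
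of symmetry.
\end{theorem}

\begin{proof}
Part (1) is the stationary phase formula of Hlawka \cite{Hl} and Herz
\cite{H1}. Part (2) follows by applying to $\Omega$ and $-\Omega$ Minkowski's
theorem that the Gaussian curvature, as a function of the outer normal,
determines the body up to translations \cite[\S 8.1]{Sch}.
\end{proof}

The next statement is \cite[Theorem 5]{BCGT}, with $\log R$ in place of
$\log R/\log\log R$ and with one sequence of radii for all exponents. The use
of the frequencies $n$ and $2n$ comes from that proof, and the use of
simultaneous approximation comes from Parnovski and Sobolev \cite{PS}. We gain
by letting the precision of the approximation depend on the frequency.

\begin{theorem}\label{sharp}
Let $\Omega$ be as in Theorem \ref{classical}.

\textbf{(1)} Suppose that $d\not\equiv1\pmod 4$, or that $\Omega$ has no centre
of symmetry. Then, for all $p\geqslant1$ and $R>2$,
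\[
\|\D_{R}\|_{L^{p}(\T^{d})}\geqslant cR^{(d-1)/2}.
\]

\textbf{(2)} Suppose that $d\equiv1\pmod 4$ and that $\Omega$ has a centre of
symmetry. Then
\[
\limsup_{R\to+\infty}\|F_{R}\|_{L^{p}(\T^{d})}>0\quad(p\geqslant1),\qquad
\liminf_{R\to+\infty}\|F_{R}\|_{L^{p}(\T^{d})}=0\quad(p<r).
\]
Moreover, there are radii $R_{N}\to+\infty$ such that, for $2\leqslant p<r$,
\begin{equation}\label{rate}
\|\D_{R_{N}}\|_{L^{p}(\T^{d})}\leqslant
CR_{N}^{(d-1)/2}(\log R_{N})^{\frac{d-1}{2d}-\frac1p}.
\end{equation}
\end{theorem}

\begin{proof}
Put $w(n)=h(n)+h(-n)>0$ and $\omega=i^{1-d}$. By Theorem \ref{classical}(1),
\eqref{decay} holds and, for $R>2$ and $n\neq0$,
\begin{equation}\label{modulus}
2\pi|n|^{\frac{d+1}{2}}|\widehat{F_{R}}(n)|
=\left|\kappa(n)-\omega\kappa(-n)e^{2\pi iRw(n)}\right|
+O\left(\frac{1}{R|n|}\right).
\end{equation}

(1) There is an integer point $n\neq0$ with $\kappa(n)\neq\omega\kappa(-n)$. If
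$\omega\neq1$, any $n$ will do. Otherwise use Theorem \ref{classical}(2) and
the density of the rational directions. The function
\[
|\kappa(n)-\omega\kappa(-n)z|+|\kappa(n)-\omega\kappa(-n)z^{2}|
\]
has no zero on the circle $|z|=1$, because a zero would satisfy $z=z^{2}$, that
is $z=1$. Its minimum is therefore positive, and it depends only on the
direction of $n$. Replace $n$ by a multiple so large that the error in
\eqref{modulus} is below a quarter of this minimum for all $R>2$. Then
\eqref{modulus} at $n$ and $2n$, with $z=e^{2\pi iRw(n)}$, gives
\[
2\|F_{R}\|_{L^{p}}\geqslant|\widehat{F_{R}}(n)|+|\widehat{F_{R}}(2n)|\geqslant c.
\]

(2) Now $\omega=1$ and $\kappa$ is even. For the $\limsup$, fix $n\neq0$ and let
$R\to+\infty$ in \eqref{modulus} along the values with $e^{2\pi iRw(n)}=-1$.

Next, fix an integer $N\geqslant3$. For each $n$ with $0<|n|\leqslant N$,
divide a copy of $\R/\Z$ into $\lceil N/|n|\rceil$ equal arcs. The product of
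these circles is then divided into $M$ boxes, where
\[
\log M=\sum_{0<|n|\leqslant N}\log\lceil N/|n|\rceil
\leqslant\sum_{0<|n|\leqslant N}N/|n|\leqslant CN^{d}.
\]
For two of the values $R=0,N,2N,\ldots,MN$, the point
$(Rw(n))_{0<|n|\leqslant N}$ falls in the same box. Their difference $R_{N}$
satisfies
\[
R_{N}\geqslant N,\qquad\log R_{N}\leqslant CN^{d},\qquad
\operatorname{dist}(R_{N}w(n),\Z)\leqslant|n|/N\quad(0<|n|\leqslant N).
\]
Write $F=F_{R_{N}}$. By \eqref{modulus},
$|\widehat{F}(n)|\leqslant C|n|^{-(d+1)/2}\min\{1,|n|/N\}$ for all $n\neq0$, so
Parseval's identity gives $\int|F|^{2}\leqslant C/N$. Let $T=N^{(d-1)/2}$, so
that $T^{r-2}=N$. For $2\leqslant p<r$, Lemma \ref{tail} yields
\[
\int_{\T^{d}}|F|^{p}\leqslant T^{p-2}\int_{\T^{d}}|F|^{2}
+\int_{\{|F|>T\}}|F|^{p}\leqslant CT^{p-r}=CN^{d(p/r-1)}.
\]
Since $N^{d}\geqslant c\log R_{N}$ and $p<r$, this is \eqref{rate}. The
statement on the $\liminf$ follows, for $p<2$ by H\"older's inequality.
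\end{proof}

A word on the range of \eqref{rate}. The corresponding rate in
\cite[Theorem 5]{BCGT} is printed for all $p<r$, but the argument given there
assumes $p\geqslant2$. We too prove it only for $p\geqslant2$. For smaller $p$
we claim only the bound
$\|F_{R_{N}}\|_{L^{p}}\leqslant C(\log R_{N})^{-1/(2d)}$, inherited from $p=2$.

\begin{thebibliography}{99}

\bibitem{BCGGT} L. Brandolini, L. Colzani, B. Gariboldi, G. Gigante,
G. Travaglini, \emph{Discrepancy for convex bodies with isolated flat points},
arXiv:1807.07059.

\bibitem{BCGT} L. Brandolini, L. Colzani, G. Gigante, G. Travaglini,
\emph{$L^{p}$ and Weak-$L^{p}$ estimates for the number of integer points in
translated domains}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015),
471--480. Statement numbers refer to arXiv:1503.06719.

\bibitem{BT} L. Brandolini, G. Travaglini, \emph{Fourier analytic techniques
for lattice point discrepancy}, arXiv:1909.03439.

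\bibitem{CX} J.-Y. Chemin, C.-J. Xu, \emph{Inclusions de Sobolev en calcul de
Weyl--H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{30} (1997), 719--751.

\bibitem{H1} C. S. Herz, \emph{Fourier transforms related to convex sets}, Ann.
of Math. \textbf{75} (1962), 81--92.

\bibitem{H2} C. S. Herz, \emph{On the number of lattice points in a convex
set}, Amer. J. Math. \textbf{84} (1962), 126--133.

\bibitem{Hl} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I, II},
Monatsh. Math. \textbf{54} (1950), 1--36, 81--99.

\bibitem{Hu1} M. N. Huxley, \emph{Area, lattice points, and exponential sums},
Oxford University Press, 1996.

\bibitem{Hu2} M. N. Huxley, \emph{A fourth power discrepancy mean}, Monatsh.
Math. \textbf{173} (2014), 231--238.

\bibitem{K} D. G. Kendall, \emph{On the number of lattice points inside a
random oval}, Quart. J. Math. \textbf{19} (1948), 1--26.

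\bibitem{PS} L. Parnovski, A. V. Sobolev, \emph{On the Bethe--Sommerfeld
conjecture for the polyharmonic operator}, Duke Math. J. \textbf{107} (2001),
209--238.

\bibitem{Sc} S. Schlie, \emph{On the randomized lattice-point count problem},
arXiv:2611.16769.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
second edition, Cambridge University Press, 2014.

\bibitem{Ta} T. Tao, \emph{Amplification, arbitrage, and the tensor power
trick}, in \emph{Structure and randomness}, American Mathematical Society,
2008.

\bibitem{W} X. Wu, \emph{Higher moments for lattice point discrepancy of convex
domains and annuli}, arXiv:2009.03208.

\end{thebibliography}

\end{document}
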